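\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[USenglish]{babel}

\newtheorem{atheorem}{Theorem}
\newtheorem{aproposition}{Proposition}
\newtheorem{alemma}{Lemma}
\theoremstyle{definition}
\newtheorem{adefinition}{Definition}
\newtheorem{aexample}{Example}
\newtheorem{aremark}{Remark}

\begin{document}

\title{\textbf{The Optimal Degree of Farsightedness \\ in Priority-Based Matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far ahead agents who move one at a time must look for the Top Trading Cycles (TTC) matching to be stable. If the largest cycle has $\gamma$ agents, the TTC matching forms a horizon-$k$ vNM stable set for every $k\geq\gamma+2$. For each $\gamma\geq2$ this improves the bounds $3\gamma-1$ and $2\gamma+1$ of Atay, Mauleon and Vannetelbosch, and it is optimal: in some problems the TTC matching belongs to no horizon-$k$ vNM stable set for any $k\leq\gamma+1$. The dependence on $\gamma$ disappears when priorities are drawn by independent lotteries. The probability that a horizon larger than $K$ is needed is then $e^{-\Theta(K\log K)}$ in the worst case over all market sizes and all preferences.
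\end{abstract}

\section{Introduction}\label{S1}

When indivisible objects are assigned on the basis of priorities, efficiency and stability conflict. The Deferred Acceptance (DA) mechanism of Gale and Shapley (1962) respects priorities but may be inefficient. The Top Trading Cycles (TTC) mechanism (Shapley and Scarf, 1974; Abdulkadiro\u{g}lu and S\"onmez, 2003) is efficient, but it may leave an agent able to claim an object that she prefers to her own. Such a claim need not succeed in the end, since the agent who is evicted can react and set off further moves. Whether the TTC matching is stable therefore depends on how many moves the agents foresee.\footnote{On stability under unlimited foresight, see Chwe (1994), Mauleon, Vannetelbosch and Vergote (2011), and Ray and Vohra (2015).}

Atay, Mauleon and Vannetelbosch (2022a) formalize this with the horizon-$k$ vNM stable set. Agents move one at a time, and each mover compares her current match with the one she will have $k$ moves later. Let $\gamma$ be the number of agents in the largest cycle of the TTC algorithm. Their main theorem states that the TTC matching is a singleton horizon-$k$ vNM stable set for $k\geq3\gamma-1$, and their Section 6.1 gives the further bound $2\gamma+1$.\footnote{The journal version is Atay, Mauleon and Vannetelbosch (2025). Its abstract also states a threshold of three times the size of the largest cycle. We refer to the statements of the 2022 version.} What is the best possible bound? Must the horizon grow with the cycles at all?

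We show that the optimal bound is $\gamma+2$ for every $\gamma\geq2$. Any horizon $k\geq\gamma+2$ stabilizes the TTC matching (Theorem \ref{T1}). In the other direction, there is a problem in which, for every $k\leq\gamma+1$, the only horizon-$k$ vNM stable set consists of the DA matching, which differs from the TTC matching (Theorem \ref{T2}). The upper bound builds on an idea of Atay, Mauleon and Vannetelbosch (2022a): the members of a cycle first claim the objects that point to them and later collect their TTC objects. We let them claim and collect in the same order around the cycle, so that only one object has to be given up in between. The lower bound rests on the fact that an agent who holds her first choice moves only after being evicted. A chain of evictions may then have to run around the whole cycle before the first mover gains.

So no fixed horizon works for all problems. We next show that the problems that need a long horizon are rare (Theorem \ref{T3}). Suppose that each object ranks the agents by an independent uniform lottery. Whatever the preferences and the size of the market, the required horizon has an expectation bounded by an absolute constant, and we determine its worst-case tail up to a constant in the exponent. In a market with $n$ agents, $n$ objects and uniformly random preferences, $27$ steps suffice with probability tending to one, although $\gamma$ is of order at least $\sqrt n$. Finally, we obtain the optimal bound for the horizon-$L$ farsighted set of Herings, Mauleon and Vannetelbosch (2019). It is $2\gamma+2$ (Theorem \ref{T4}), where Atay, Mauleon and Vannetelbosch (2022a) prove $3\gamma$.

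In related work, Atay, Mauleon and Vannetelbosch (2022b) find that three steps suffice in school choice when groups of students can move together. Theorem \ref{T2} shows that joint moves are essential for such a constant bound. Herings and van Ravenswaaij (2025) study how much farsightedness singles out the TTC allocation in housing markets. Che and Tercieux (2026) analyze TTC in large random markets. They use the observation that an agent who obtains an object through a trade has no reason to rank high in its priority order, and a version of that observation (Lemma \ref{L2}) enters our proof of Theorem \ref{T3}.

Sections \ref{S2} to \ref{S4} describe the model, the TTC algorithm and the solution concept. Section \ref{S5} establishes the optimal bound. Section \ref{S6} treats random priorities. Section \ref{S7} turns to horizon-$L$ farsighted sets and concludes.

\section{Priority-based matching problems}\label{S2}

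A problem $\langle I,S,P,F\rangle$ consists of
\begin{itemize}
\item[(\textbf{i})] a finite set $I$ of agents and a finite set $S$ of objects,
\item[(\textbf{ii})] for each agent $i$, a strict preference $P_i$ over $S\cup\{i\}$, where $i$ stands for being unassigned,
\item[(\textbf{iii})] for each object $s$, a strict priority order $F_s$ over $I$.
\end{itemize}
We write $R_i$ for the weak version of $P_i$, and call $s$ acceptable to $i$ if $sP_ii$. A matching $\mu$ gives each agent $i$ an element $\mu(i)\in S\cup\{i\}$ and gives no object to two agents. If $\mu(i)=s$, then $i$ \emph{holds} $s$. An object that nobody holds is \emph{vacant}. Let $\mathcal M$ be the set of matchings, and let $\mu^D$ be the outcome of the agent-proposing DA algorithm.

\section{The Top Trading Cycles algorithm}\label{S3}

At each step of the algorithm, every remaining agent points to her best remaining acceptable object, or to herself if there is none. Every remaining object points to the remaining agent with the highest priority. The agents in each cycle of pointers receive what they point to, and all these cycles are removed. The algorithm ends when no agent remains. Its outcome is $\mu^T$, and we call $t(i)=\mu^T(i)$ the \emph{target} of agent $i$.

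Let $\bar c$ be the number of agents in cycle $c$, and let $\gamma$ be the largest value of $\bar c$. We list the cycles by the step at which they form, and within a step by decreasing size, with a fixed rule for ties. The words \emph{earlier} and \emph{later} refer to this list. An agent who points to herself forms a self-cycle. For an agent $i$ in any other cycle, let $e(i)$ be the object of that cycle that points to $i$, and let $\pi(i)$ be the agent who receives it. Thus $e(i)=t(\pi(i))$, and $\pi$ permutes the agents of the cycle cyclically.

\begin{alemma}\label{L1}
Let agent $i$ belong to cycle $c$.
\begin{itemize}
\item[(i)] She prefers $t(i)$ to every other element of $S\cup\{i\}$ that is not an object of an earlier cycle.
\item[(ii)] If $c$ is not a self-cycle, she has the highest priority at $e(i)$ among the agents of $c$ and of later cycles.
\end{itemize}
\end{alemma}

\begin{proof}
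All agents and objects outside the earlier cycles are present at the step at which $c$ forms.
\end{proof}

\section{Horizon-$k$ vNM Stable Set}\label{S4}

An agent can make two kinds of \emph{move}. She can \emph{drop} the object she holds. She can also \emph{take} an object that is vacant or is held by an agent with lower priority for it. In that case her previous object, if any, becomes vacant, and the previous holder, if any, is \emph{evicted} and becomes unassigned. The next two definitions are those of Atay, Mauleon and Vannetelbosch (2022a).

\begin{adefinition}\label{D1}
A horizon-$k$ improving path is a sequence of distinct matchings $\mu_0,\ldots,\mu_L$, with $L\geq1$, in which each $\mu_{l+1}$ results from $\mu_l$ through a move by an agent $i$ such that $\mu_{\min\{l+k,L\}}(i)\,P_i\,\mu_l(i)$. The set of endpoints of such paths from $\mu$ is $\phi_k(\mu)$.
\end{adefinition}

\begin{adefinition}\label{D2}
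A set $V\subseteq\mathcal M$ is a horizon-$k$ vNM stable set if
\begin{itemize}
\item[(IS)] $\phi_k(\mu)\cap V=\emptyset$ for all $\mu\in V$, and
\item[(ES)] $\phi_k(\mu)\cap V\neq\emptyset$ for all $\mu\notin V$.
\end{itemize}
\end{adefinition}

A singleton always satisfies (IS). Hence $\{\mu^T\}$ is a horizon-$k$ vNM stable set exactly when $\mu^T\in\phi_k(\mu)$ for all $\mu\neq\mu^T$.

We use the following terms in the proofs. Agent $i$ is \emph{settled} at $\mu$ if $\mu(i)=t(i)$. A move by $i$ from $\mu$ is \emph{admissible} if $t(i)P_i\mu(i)$. A cycle is \emph{ready} if all agents of earlier cycles are settled. By Lemma \ref{L1}, any move by an unsettled agent $i$ of a ready cycle is admissible, and outside self-cycles she either holds $e(i)$ or can take it.

A \emph{walk} is a sequence $\mu_0,\ldots,\mu_L$ of matchings, not necessarily distinct, linked by admissible moves. It has \emph{delay at most $K$} if the agent who moves from $\mu_l$ is settled at $\mu_{l'}$ whenever $\min\{l+K,L\}\leq l'\leq L$. To \emph{prune} a walk is to delete the moves between two occurrences of the same matching, repeatedly, until all matchings are distinct. Pruning preserves the endpoints. Every remaining move is made from the same matching as before, and distances along the walk can only shrink. So pruning preserves a bound on the delay. A pruned walk with different endpoints and delay at most $K$ is a horizon-$k$ improving path for every $k\geq K$.

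\section{Main Result}\label{S5}

\begin{atheorem}\label{T1}
In every priority-based matching problem, $\{\mu^T\}$ is a horizon-$k$ vNM stable set for all $k\geq\gamma+2$. If $\gamma=1$, it is one for all $k\geq1$.
\end{atheorem}

\begin{proof}
Take $\mu\neq\mu^T$, and let $c$ be the first cycle with an unsettled agent. Then $c$ is ready. We build a walk, the \emph{basic round} for $c$, that settles all its agents.

If $\bar c=1$, one move suffices: the agent drops her object if $c$ is a self-cycle, and otherwise takes $e(i)=t(i)$. If $\bar c\geq2$, pick an unsettled agent $x_1$ of $c$ and put $x_{j+1}=\pi(x_j)$ for $j<\bar c$. Then $e(x_j)=t(x_{j+1})$ for $j<\bar c$, and $e(x_{\bar c})=t(x_1)$.
\begin{description}
\item[Step A.] For $j=1,\ldots,\bar c$, agent $x_j$ takes $e(x_j)$ unless she already holds it. She is unsettled when her turn comes. This is true of $x_1$ by choice, and for $j\geq2$ the target of $x_j$ is held by $x_{j-1}$. At the end of this step every $x_j$ holds $e(x_j)$.
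\item[Step B.] Agent $x_{\bar c}$ drops $e(x_{\bar c})=t(x_1)$.
\item[Step C.] For $j=1,\ldots,\bar c$, agent $x_j$ takes $t(x_j)$, which the preceding move has left vacant.
\end{description}
Only objects of $c$ are taken, so agents of earlier cycles are not disturbed. Every mover is unsettled, so every move is admissible. Number the turns from $1$ to $2\bar c+1$, counting those skipped in Step A. Agent $x_j$ does not move before turn $j$, and she obtains her target for good at turn $\bar c+1+j$. All her moves thus lie within $\bar c+2$ consecutive turns, and the basic round has delay at most $\bar c+2$.

Repeat with the next cycle that has an unsettled agent, until $\mu^T$ is reached. No round disturbs the movers of previous rounds. The whole walk therefore has delay at most $\gamma+2$, and at most $1$ if $\gamma=1$. Pruning it gives the required path.
\end{proof}

The following example shows that no step can be saved.

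\begin{aexample}\label{Ex1}
Let $\gamma\geq2$, $I=\{i_0,i_1,\ldots,i_\gamma\}$ and $S=\{s_1,\ldots,s_\gamma\}$. Each agent has one acceptable object. The tables give these objects and the first two places of each priority order. The other places are arbitrary.
\begin{center}
\begin{tabular}{ccccc}
\multicolumn{5}{c}{Agents}\\ \hline
$P_{i_0}$&$P_{i_1}$&$P_{i_2}$&$\cdots$&$P_{i_\gamma}$\\ \hline
$s_1$&$s_1$&$s_2$&$\cdots$&$s_\gamma$\\
&&&&
\end{tabular}
\qquad
\begin{tabular}{cccc}
\multicolumn{4}{c}{Objects}\\ \hline
$F_{s_1}$&$F_{s_2}$&$\cdots$&$F_{s_\gamma}$\\ \hline
$i_\gamma$&$i_1$&$\cdots$&$i_{\gamma-1}$\\
$i_0$&$i_2$&$\cdots$&$i_\gamma$
\end{tabular}
\end{center}
Agents $i_1,\ldots,i_\gamma$ form a single cycle at the first step of TTC. Hence $\mu^T(i_j)=s_j$ for $j\geq1$, and $i_0$ is unassigned. The matching $\mu^D$ differs from $\mu^T$ only in that $i_0$ holds $s_1$ and $i_1$ is unassigned.
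\end{aexample}

\begin{atheorem}\label{T2}
Let $\gamma\geq2$ and $1\leq k\leq\gamma+1$. In Example \ref{Ex1}, $\{\mu^D\}$ is the unique horizon-$k$ vNM stable set. In particular, $\mu^T$ belongs to no horizon-$k$ vNM stable set.
\end{atheorem}

\begin{proof}
We first show that $\phi_k(\mu^D)=\emptyset$. Suppose that a horizon-$k$ improving path starts at $\mu^D$. An agent never moves while she holds her first choice. So the first mover is $i_1$, and she must hold $s_1$ after at most $k$ moves.

For $j\geq2$, agent $i_j$ cannot move until she has been evicted from $s_j$, and only $i_{j-1}$ can evict her. By induction, $i_j$ does not move before the $j$th move of the path. Agent $i_0$ keeps $s_1$ until $i_\gamma$ takes it, which happens at move $\gamma$ at the earliest. Nobody can evict $i_\gamma$ from $s_1$, so she must leave it by a further move before $i_1$ can take it. Thus $i_1$ needs at least $\gamma+2>k$ moves, a contradiction. By (ES), $\mu^D$ belongs to every horizon-$k$ vNM stable set.

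Now take any $\mu\neq\mu^D$. First let the agents who hold unacceptable objects drop them. Then let each of $i_0,i_2,\ldots,i_\gamma$ take her first choice unless she holds it. That object is vacant, except that $i_0$ may have to evict $i_1$, which she can. The matchings visited are distinct and the last one is $\mu^D$. After each move, the mover remains strictly better off than she was before it. So $\mu^D\in\phi_k(\mu)$. Hence $\{\mu^D\}$ is a horizon-$k$ vNM stable set, and every larger set violates (IS).
\end{proof}

For $\gamma=3$, the basic round leads from $\mu^D$ to $\mu^T$ in seven moves. Agents $i_1,i_2,i_3$ take $s_2,s_3,s_1$ in turn, agent $i_3$ drops $s_1$, and then $i_1,i_2,i_3$ take $s_1,s_2,s_3$. Each of the three agents has to look exactly five moves ahead.

\begin{aremark}
The lower bound does not rely on unacceptable objects. Add to Example \ref{Ex1} an object $s_0$ that $i_1$ ranks second, keep all first choices, and make every object acceptable to everyone. The value of $\gamma$ is unchanged, and $\mu^T(i_0)=s_0$. Let $\nu$ be obtained from $\mu^T$ by letting $i_0$ take $s_1$ and then letting $i_1$ take $s_0$. Then $\nu\in\phi_k(\mu^T)$ for all $k$, while the argument above gives $\phi_k(\nu)=\emptyset$ for $k\leq\gamma+1$. Again $\mu^T$ belongs to no horizon-$k$ vNM stable set for such $k$.
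\end{aremark}

\section{Random priorities}\label{S6}

Let $\kappa$ be the least positive integer such that $\{\mu^T\}$ is a horizon-$k$ vNM stable set for every $k\geq\kappa$. We know that $\kappa\leq\gamma+2$, with equality in Example \ref{Ex1}. For most priority structures, $\kappa$ is small however long the cycles are.

\begin{atheorem}\label{T3}
Let the priority orders $F_s$ be independent and uniformly distributed.
\begin{itemize}
\item[(i)] Let $\rho(K)$ be the supremum of $\Pr[\kappa>K]$ over all finite sets $I$ and $S$ and all preference profiles $P$. For all sufficiently large $K$,
\[K^{-2K}\leq\rho(K)\leq K^{-K/200}.\]
In particular, the expectation of $\kappa$ is bounded by an absolute constant.
\item[(ii)] Suppose that there are $n$ agents and $n$ objects, that all objects are acceptable, and that the agents' rankings are uniform and independent of each other and of the priorities. Then $\Pr[\kappa>27]=O(n^{-1/8})$, whereas $\Pr[\gamma\leq x]=O(x/\sqrt n)$ uniformly in $x\geq1$.
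\end{itemize}
\end{atheorem}

The idea is that a chain of evictions need not follow the cycle if it can take shortcuts. We first give deterministic conditions under which shortcuts can be used, and then show that they are likely to hold. Some care is needed because a shortcut may displace an agent who has already moved, and Definition \ref{D1} checks her match exactly $k$ steps after that move.

\subsection{Cycles with shortcuts}

Write $i\rhd j$ if $t(j)$ is an object at which $i$ has higher priority than $j$. In a cycle with at least two agents, $i\rhd\pi(i)$ by Lemma \ref{L1}. An object $t(j)$ is \emph{clean} if it is vacant or held by $j$. An agent \emph{empties} an object by taking it, unless she already holds it, and then dropping it.

Suppose that some agents of a cycle are designated as \emph{heads}. The \emph{block} of a head $b$ consists of $b,\pi(b),\ldots,\pi^{r-1}(b)$, where $r\geq1$ is least such that $\pi^r(b)$ is a head. The blocks partition the agents of the cycle. The \emph{last object} of this block is $e(\pi^{r-1}(b))$, which is the target of the head $\pi^r(b)$. For an agent $p$ of the cycle, let $p^+$ be the head of the block that contains $\pi^{-1}(p)$. If there are at least two heads, then $p^+\neq p$.

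\begin{adefinition}\label{D3}
A cycle is \emph{$D$-chained} if its agents can be cut into $q\geq4$ consecutive arcs $A_1,\ldots,A_q$, numbered in the direction of $\pi^{-1}$ and each with at most $D$ agents, so that for every $r$ (modulo $q$) there are $a_r\in A_{r-2}$ and $b_r\in A_r$ with $a_r\rhd b_r$.
\end{adefinition}

\begin{adefinition}\label{D4}
A cycle $c$ is \emph{$D$-connected} if one can designate at least two heads so that every block has at most $D$ agents and every agent $p$ of $c$ has at least $12D+17$ helpers. A \emph{helper} of $p$ is an agent $h$ with $p\rhd h\rhd p^+$ who is of one of two kinds:
\begin{itemize}
\item[(\textbf{i})] an \emph{inner} helper is a head of $c$;
\item[(\textbf{ii})] an \emph{outer} helper belongs to an earlier cycle with at least two agents, and $\pi(h)$ has higher priority than $p$ at $t(h)$.
\end{itemize}
\end{adefinition}

\begin{aproposition}\label{P1}
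We have $\kappa\leq K$ if every cycle $c$ is of one of the following types:
\begin{itemize}
\item[(I)] $\bar c+2\leq K$;
\item[(II)] $c$ is $D$-chained for some $D$ with $40D+5\leq K$;
\item[(III)] $c$ is $D$-connected for some $D$ with $8D+11\leq K$.
\end{itemize}
\end{aproposition}

\begin{proof}
Fix $k\geq K$, a matching $\mu\neq\mu^T$, and a type for each cycle. We build a walk from $\mu$ to $\mu^T$ in rounds, and prune each round before building the next. Each round treats the first cycle $c$ with an unsettled agent. A cycle of type I or II needs one round, and a cycle of type III may need several.

Between rounds, the agents of the cycles before $c$ are called \emph{finished}, as are certain agents of $c$ specified in Step 3. Once $\mu^T$ is reached, everyone is finished. Finished agents remain finished, and they are settled between rounds. Every round will have the following properties, all of which survive pruning.
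\begin{itemize}
\item[(R1)] An agent who is settled at some point of the round is settled at its end.
\item[(R2)] The agents who are finished at its start stay settled throughout, with at most two exceptions. Exceptions occur only in type III.
\item[(R3)] The round has one or two \emph{witnesses}. They are finished at its end, and one of them is unsettled at its start. At each matching of the round except the last, either a witness is unsettled, or at least three agents who are finished at its end are unsettled.
\end{itemize}
A round for $c$ takes only objects of $c$ or of earlier cycles, and agents of later cycles do not move in it. So (R1) is automatic for those agents.

\medskip\noindent\textbf{Step 1: type I.} Use the basic round, which has delay at most $K$. Its witnesses are $x_1$ and $x_{\bar c}$, or the only agent of $c$ if $\bar c=1$.

\medskip\noindent\textbf{Step 2: type II.} Take $b_1,\ldots,b_q$ as heads, with blocks $B_1,\ldots,B_q$. Each block has at most $2D$ agents, and $a_r\in B_{r-2}\cup B_{r-1}$. Shift the indices so that $B_3$ contains an unsettled agent $u$. List the agents of $c$ as $z_1,\ldots,z_{\bar c}$ in the following order. First come $u,\pi(u),\ldots$, up to the last member of $B_1$. Next come the remaining members of $B_3$, and then $B_4,\ldots,B_q$, each listed from its head in the direction of $\pi$. With $w=8D$, this list has two properties.
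\begin{itemize}
\item[(a)] For $j\geq2$ there is $j'$ with $j-w\leq j'<j$ and $z_{j'}\rhd z_j$.
\item[(b)] The position of $\pi^{-1}(z_j)$ is at most $j+w$.
\end{itemize}
For (a), take $z_{j'}=a_r$ if $z_j=b_r$ with $r\geq3$. In all other cases $z_j=\pi(z_{j-1})$, and we take $j'=j-1$. For (b), note that $\pi^{-1}$ maps $B_r$ into $B_r\cup B_{r+1}$. The bounds on positions hold because $B_1,\ldots,B_4$ fill at most the first $8D$ positions and the other blocks follow in order.

The round has phases $j=1,\ldots,\bar c+w$. Phase $j$ consists of three operations.
\begin{itemize}
\item[1.] If $j\leq\bar c$ and $z_j$ is settled, the agent $z_{j'}$ given by (a) empties $t(z_j)$.
\item[2.] If $j\leq\bar c$ and $e(z_j)$ is not clean, $z_j$ empties it.
\item[3.] If $j>w$, agent $z_{j-w}$ takes her target.
\end{itemize}
Agent $z_j$ is unsettled from the end of operation 1 of phase $j$ until she takes her target in phase $j+w$. All her moves fall in this interval, so they are admissible. An object that is clean before an operation is clean after it. By (b), the target in operation 3 is therefore clean, and hence vacant. No later operation evicts the agent who takes it. A phase has at most five moves, so the delay is at most $5(w+1)=40D+5\leq K$.

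The witnesses are $z_1$ and $z_{\bar c}$. The first is unsettled until the last move of phase $w+1$. The second is unsettled from the end of phase $\bar c$ until the last move of the round. Throughout any phase $j$ with $w+1<j\leq\bar c$, the agents $z_{j-1},z_{j-2},z_{j-3}$ are unsettled. So (R1)--(R3) hold.

\medskip\noindent\textbf{Step 3: type III.} Consider a block $x_0,\ldots,x_{r-1}$, where $x_j=\pi^j(x_0)$ and the head $x_0$ is unsettled. We \emph{sweep} it as follows. For $j=0,\ldots,r-1$, agent $x_j$ takes $e(x_j)$ unless she holds it, except that $x_{r-1}$ does nothing if the last object is clean. Then $x_0$ drops her object, if she has one. Finally $x_1,\ldots,x_{r-1}$ take their targets in turn. As in the basic round, these moves are feasible and admissible, and there are at most $2D$ of them. Afterwards the head is unassigned, the other members are settled, and the last object is clean. No settled agent outside the block is disturbed.

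Initially no block is swept, and no block will be swept twice. Between rounds we maintain the following invariant. The last object of every swept block is clean, and all members of swept blocks are settled, except possibly for one head, who is called \emph{pending}. The finished agents of $c$ are the members of swept blocks other than the pending agent.

Suppose that the walk built so far is $\mu_0,\ldots,\mu_T$. An agent is \emph{reserved} if she is a witness of the previous round, or if she moved from some $\mu_l$ with
\begin{equation}\label{E1}
l<T<l+k<T+6D+7.
\end{equation}
There are at most $6D+8$ reserved agents. So every agent of $c$ has a helper $h$ such that neither $h$ nor $\pi(h)$ is reserved.

Let $p$ be the pending agent if there is one. Otherwise let $p$ be an unsettled head, or any unsettled agent of $c$ if all heads are settled. Put $b=p^+$. If $p$ is a head, $t(p)$ is the last object of the block of $b$. If she is not, she belongs to that block, which is then unswept. The round has four parts.
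\begin{description}
\item[A.] If $p$ is a head whose block is unswept, sweep it. If the block of $b$ is already swept, go to part D.
\item[B.] If $b$ is unsettled, go to part C. Otherwise choose a helper $h$ of $p$ such that neither $h$ nor $\pi(h)$ is reserved, and evict $b$ as follows.

If $h$ is an outer helper, put $g=\pi(h)$ and make six moves: $p$ takes $t(h)$; $h$ takes $t(g)$; $g$ takes $t(h)$, evicting $p$; $h$ takes $t(b)$; $g$ takes $t(g)$; $h$ takes $t(h)$. These moves are feasible by Definition \ref{D4} and $h\rhd g$. They are admissible by Lemma \ref{L1}, since every mover is unsettled and holds no object of a cycle earlier than her own.\footnote{Agent $p$ may prefer $t(h)$ to her own target. This is why she is evicted from $t(h)$ and is not asked to drop it.} Afterwards $c$ is ready again.

If $h$ is an inner helper and is settled, $p$ first empties $t(h)$. Whether or not $h$ was settled, she then empties $t(b)$, and her block is swept if it is unswept. If she was settled, she now retakes $t(h)$, which is still vacant. If she was not, she becomes the pending agent at the end of the round.
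\item[C.] Sweep the block of $b$. If $b$ was evicted in part B, she retakes $t(b)$, which is still vacant. Otherwise she becomes the pending agent at the end of the round.
\item[D.] If $p$ is a head, she takes $t(p)$, which is clean and hence vacant.
\end{description}
Apart from the moves of an outer helper $h$ and of $\pi(h)$, all moves are made by unsettled agents of $c$ while $c$ is ready, so they are admissible. The round settles $p$ and creates at most one new pending agent. Every agent who is evicted from her target returns to it, and the targets used in part B end up clean. So the invariant and (R1) hold, and finitely many rounds settle all of $c$. The only finished agents who can be disturbed are $h$ and $\pi(h)$. Thus (R2) holds, and the exceptions are not reserved.

If $p$ is a head, she is unsettled until the last move and is the only witness. If she is not, then $b$ was settled, is evicted before $p$ obtains her target, and returns with the last move. In that case $p$ and $b$ are the witnesses. This gives (R3).

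Parts A to D have at most $2D$, $2D+5$, $2D+1$ and $1$ moves, so a round has at most $6D+7$ moves. Each mover is finished at the end of the round, unless she becomes pending. If she does, then at most $(2D+2)+(2D+1)+1=4D+4$ moves are made from her first move to the end of the round. The next round has no move in part A, so it has at most $4D+7$ moves, and she is finished at its end. In all cases, an agent who moves from $\mu_l$ is finished at the end of a round no later than time $l+8D+11\leq l+k$.

\medskip\noindent\textbf{Step 4: the walk is a horizon-$k$ improving path.} Let $\mu_0,\ldots,\mu_L=\mu^T$ be the whole walk. Within a round the matchings are distinct because of pruning. Consider a round that starts at time $T>0$. By (R1), a witness of the previous round who was unsettled at its start was also unsettled at all earlier times. By (R3), each $\mu_l$ with $l<T$ thus has an unsettled witness of the previous round, or three unsettled agents who are finished at time $T$. Neither occurs in the new round, by (R2) and because witnesses are reserved. So all matchings of the walk are distinct.

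Finally, let $i$ move from $\mu_l$. As her move is admissible, it suffices to show that she is settled at $\mu_{l+k}$ whenever $l+k<L$. If her move belongs to a round of type I or II that also contains time $l+k$, this follows from the bound on the delay. In every other case she is finished at the end of some round, at a time in $(l,l+k]$. She could then be unsettled at time $l+k$ only as an exception to (R2), strictly inside a round of type III that starts at some time $T>l$. But then (\ref{E1}) holds, so she is reserved in that round and is not an exception.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The \emph{run} of the TTC algorithm is the list of all pointers at all steps. It determines the cycles and their order. The next lemma describes the randomness that is left in the priorities once the run is known.

\begin{alemma}\label{L2}
Fix the preferences. One can define variables $U_{ij}$, for $i\in I$ and $j$ in a cycle with at least two agents, that are independent and uniform on $[0,1]$ conditionally on the run and have the following property. If $i'\neq\pi^{-1}(j)$ belongs to the cycle of $j$ or to a later one, and $U_{ij}<U_{i'j}$, then $i$ has higher priority than $i'$ at $t(j)$. In particular, $U_{ij}<U_{jj}$ implies $i\rhd j$.
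\end{alemma}

\begin{proof}
Generate the priorities from independent exponential scores $X_{is}$ of mean one, where a lower score means a higher priority. Fix a run. Call $(i,s)$ revealed if $s$ points to $i$ at some step, in which case it does so until one of them is removed. Let $Y_{s,r}$ be the score of the agent to whom $s$ points at step $r$. It is nondecreasing in $r$. Let $r(i,s)$ be the last step at which both $i$ and $s$ are present.

Given revealed scores compatible with the run, the run occurs exactly when $X_{is}>Y_{s,r(i,s)}$ for every unrevealed pair. The exponential distribution is memoryless. So, conditionally on the run and the revealed scores, the variables $Z_{is}=X_{is}-Y_{s,r(i,s)}$ of the unrevealed pairs are independent exponentials of mean one. For a revealed pair we have $X_{is}=Y_{s,r(i,s)}$, and we let $Z_{is}$ be a fresh exponential of mean one.

If $s=t(j)$ is removed at step $r$, then $X_{is}\leq Y_{s,r}+Z_{is}$ for all $i$. Equality holds for every agent other than $\pi^{-1}(j)$ who is present at step $r$. So $U_{ij}=1-\exp(-Z_{i,t(j)})$ has the required properties.
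\end{proof}

For a cycle $c$ with $\bar c\geq2$, let $N_c$ be the number of agents who belong to $c$ or to an earlier cycle with at least two agents.

\begin{alemma}\label{L3}
There is an absolute constant $C$ such that the following holds for all integers $D\geq2$ and $N\geq(400D)^3$. Conditionally on the preferences and the run, the probability that some cycle with $\bar c>D$ and $N_c\geq N$ is not $D$-connected is at most
\[4N^{1-2D/3}+CDN\exp(-N^{1/3}/56).\]
\end{alemma}

\begin{proof}
Fix such a cycle $c$ and put $\theta=N_c^{-2/3}\leq1/2$. Let the heads be the agents $b$ of $c$ with $U_{bb}\geq\theta$. Except with probability at most $\bar c\,\theta^D$, any $D$ consecutive agents include a head. In that case the blocks have at most $D$ agents, there are at least two heads, and $p^+\in\{\pi^{-1}(p),\ldots,\pi^{-D}(p)\}$ for every $p$.

Fix $p$ in $c$ and $b\in\{\pi^{-1}(p),\ldots,\pi^{-D}(p)\}$. Among the other $N_c-2$ agents counted by $N_c$, call $h$ a candidate if $U_{hb}<\theta$ and
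\[
\begin{cases}
U_{hh}>\max\{U_{ph},1/2\}&\text{if $h$ belongs to $c$,}\\
U_{\pi(h)h}<U_{ph}<U_{hh}&\text{if $h$ belongs to an earlier cycle.}
\end{cases}
\]
If $b=p^+$, every candidate is a helper of $p$ by Lemma \ref{L2}. The events for different $h$ involve disjoint sets of variables, so they are independent. Each has probability $3\theta/8$ or $\theta/6$. The number of candidates thus has mean $m\geq(N_c-2)\theta/6\geq N_c^{1/3}/7$, and $m/2\geq28D\geq12D+17$. By the Chernoff bound, it is below $m/2$ with probability at most $e^{-m/8}$.

There are $\bar cD$ pairs $(p,b)$. So $c$ fails to be $D$-connected with probability at most $\bar cf(N_c)$, where
\[f(x)=x^{-2D/3}+D\exp(-x^{1/3}/56).\]
Number the agents of the cycles with at least two agents in the order of their cycles. The $x$th of them lies in a cycle with $N_c\geq x$. Since $f$ is decreasing, the sum of $\bar cf(N_c)$ over the cycles with $N_c\geq N$ is at most $Nf(N)+\int_N^\infty f(x)\,dx$. This gives the stated bound.
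\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) For the lower bound, take the preferences of Example \ref{Ex1} with $\gamma=K-1$. The priorities begin as in that example with probability $(K(K-1))^{-(K-1)}\geq K^{-2K}$, and then $\kappa>K$ by Theorem \ref{T2}.

For the upper bound, let $K$ be large, put $d=\lfloor K/100\rfloor$, and condition on the run. A cycle that is not of type I has $\bar c\geq K-1$.

Consider first those with $N_c<K^6$. Cut each of them into at least four arcs with between $d$ and $2d$ agents. There are fewer than $K^6$ arcs in all. If no $a\in A_{r-2}$ and $b\in A_r$ satisfy $a\rhd b$, then $U_{bb}\leq\min_{a\in A_{r-2}}U_{ab}$ for every $b\in A_r$. This has probability at most $(d+1)^{-d}$. So, except with probability at most $K^6(d+1)^{-d}$, all these cycles are $2d$-chained. They are then of type II, since $80d+5\leq K$.

To those with $N_c\geq K^6$ apply Lemma \ref{L3} with $D=d$ and $N=K^6$, and note that $8d+11\leq K$. By Proposition \ref{P1},
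\[\Pr[\kappa>K]\leq K^6(d+1)^{-d}+4K^{6-4d}+CdK^6e^{-K^2/56}.\]
The right-hand side does not depend on $I$, $S$ or $P$, and it is at most $K^{-K/200}$ for large $K$.

(ii) Follow the pointers of the first step from a fixed agent until an agent or object is repeated. Each new pointer is uniform on the other side of the market. More than $2r$ pointers are drawn with probability at most $\prod_{j=0}^{r-1}(1-j/n)\leq e^{-r(r-1)/(2n)}$, so the expected number drawn is $O(\sqrt n)$. Each pointer closes a cycle with at most $x$ agents with conditional probability at most $x/n$. The first cycle in our list is a largest cycle of the first step. It therefore has at most $x$ agents with probability $O(x/\sqrt n)$, which proves the claim about $\gamma$.

Let $N=\lceil n^{3/8}\rceil$. Except with probability $O(n^{-1/8})$, the first cycle has at least $N$ agents, so that $N_c\geq N$ whenever $\bar c\geq2$. Cycles with $\bar c\leq25$ are of type I for $K=27$. By Lemma \ref{L3}, all other cycles are $2$-connected, except with probability $O(N^{-1/3})=O(n^{-1/8})$. Since $8\cdot2+11=27$, Proposition \ref{P1} gives $\kappa\leq27$.
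\end{proof}

\section{Discussion}\label{S7}

\subsection{Horizon-$L$ farsighted set}

Atay, Mauleon and Vannetelbosch (2022a) also adapt a concept of Herings, Mauleon and Vannetelbosch (2019) in which the horizon limits the length of a path. A \emph{farsighted improving path} is defined as in Definition \ref{D1}, except that each mover compares her current match with her match at the end of the path. Let $\widehat\phi_L(\mu)$ be the set of endpoints of such paths from $\mu$ with at most $L$ moves.

\begin{adefinition}\label{D5}
A horizon-$L$ farsighted set is a minimal set $V\subseteq\mathcal M$ with the following two properties.
\begin{itemize}
\item[(\textbf{i})] Deterrence: if a move by $i$ leads from $\mu\in V$ to $\widetilde\mu\notin V$, then $\mu(i)R_i\mu'(i)$ for some
$\mu'\in[\widehat\phi_{L-2}(\widetilde\mu)\cap V]\cup[\widehat\phi_{L-1}(\widetilde\mu)\setminus\widehat\phi_{L-2}(\widetilde\mu)]$.
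\item[(\textbf{ii})] External stability: from every $\mu\notin V$, some succession of farsighted improving paths, each with at most $L$ moves, leads into $V$.
\end{itemize}
\end{adefinition}

\begin{atheorem}\label{T4}
In every priority-based matching problem, $\{\mu^T\}$ is a horizon-$L$ farsighted set for all $L\geq2\gamma+2$. In Example \ref{Ex1}, it is not one for any $L\leq2\gamma+1$.
\end{atheorem}

\begin{proof}
Let $L\geq2\gamma+2$. A pruned basic round is a farsighted improving path with at most $2\gamma+1$ moves. So $\{\mu^T\}$ is externally stable, whereas the empty set is not. It remains to check deterrence.

Let $i$ move from $\mu^T$ to $\widetilde\mu$. The move is deterred whenever $\mu^T\in\widehat\phi_{L-1}(\widetilde\mu)$. If $t(i)P_i\widetilde\mu(i)$, this is the case: $i$ returns to her target, and then so does the agent she evicted, if any. Otherwise, by Lemma \ref{L1}, $i$ has taken an object of an earlier cycle $c$, and $c$ is ready at $\widetilde\mu$. The basic round for $c$ leads to the matching $\nu$ at which $i$ is unassigned and all other agents are settled. So $\nu\in\widehat\phi_{L-1}(\widetilde\mu)$. If $\nu=\mu^T$ or $\nu\notin\widehat\phi_{L-2}(\widetilde\mu)$, take $\mu'=\nu$. If not, take a path to $\nu$ with at most $L-2$ moves and let $i$ then take her vacant target. Every agent weakly prefers $\mu^T$ to $\nu$, so pruning shows that $\mu^T\in\widehat\phi_{L-1}(\widetilde\mu)$.

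Now consider a farsighted improving path from $\mu^D$ in Example \ref{Ex1}. As in the proof of Theorem \ref{T2}, $i_1$ must end with $s_1$, and this requires each of $i_1,\ldots,i_\gamma$ to take $e(i_j)$ at some point. Each of these agents is unassigned when she first moves, so she must also take her target. This accounts for $2\gamma$ moves. Consider the first time that some $i_j$, $j\geq1$, takes her target $s_j$. By then $\pi^{-1}(i_j)$ has taken $s_j$ and, having top priority there, has left it by a move of her own. That move is not among those counted. Hence $\widehat\phi_{2\gamma}(\mu^D)=\emptyset$. For $L\leq2\gamma$, external stability fails at $\mu^D$. For $L=2\gamma+1$, the move of $i_0$ from $\mu^T$ to $\mu^D$ is not deterred.
\end{proof}

\subsection{Conclusion}

For every $\gamma\geq2$, a horizon of $k$ steps stabilizes the TTC matching in all problems whose largest cycle has $\gamma$ agents if and only if $k\geq\gamma+2$. Long cycles alone do not make a long horizon necessary, however. Under independent lotteries, the expected horizon required is bounded whatever the preferences and the size of the market. We have not optimized the constants $27$ and $1/200$ in Theorem \ref{T3}, and their best values remain open.

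\section*{References}

\begin{description}
\item Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003), ``School choice: A mechanism design approach'', \textit{American Economic Review} 93, 729--747.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2022a), ``Limited farsightedness in priority-based matching'', arXiv:2212.07427.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2022b), ``School choice with farsighted students'', arXiv:2212.07108.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2025), ``Limited farsightedness in priority-based matching'', \textit{Journal of Public Economic Theory} 27(4), e70044.

\item Che, Y.-K., and O. Tercieux (2026), ``Top trading cycles in large markets: The asymptotic irrelevance of priorities'', arXiv:2607.10819.

\item Chwe, M.S.-Y. (1994), ``Farsighted coalitional stability'', \textit{Journal of Economic Theory} 63, 299--325.

\item Gale, D., and L.S. Shapley (1962), ``College admissions and the stability of marriage'', \textit{American Mathematical Monthly} 69, 9--15.

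\item Herings, P.J.J., A. Mauleon, and V. Vannetelbosch (2019), ``Stability of networks under horizon-$K$ farsightedness'', \textit{Economic Theory} 68, 177--201.

\item Herings, P.J.J., and C. van Ravenswaaij (2025), ``Limited farsightedness in the housing matching model'', CentER Discussion Paper 2025-014, Tilburg University.

\item Mauleon, A., V. Vannetelbosch, and W. Vergote (2011), ``Von Neumann--Morgenstern farsightedly stable sets in two-sided matching'', \textit{Theoretical Economics} 6, 499--521.

\item Ray, D., and R. Vohra (2015), ``The farsighted stable set'', \textit{Econometrica} 83, 977--1011.

\item Shapley, L.S., and H. Scarf (1974), ``On cores and indivisibility'', \textit{Journal of Mathematical Economics} 1, 23--37.
\end{description}

\end{document}
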